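\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cantor}{2^\omega}
\newcommand{\power}{\mathcal{P}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Prime ideals and complete invariants without Vitali sets\footnote{2020 AMS subject classification 03E25, 03E35, 03E15. Keywords: Boolean Prime Ideal Theorem, Kinna--Wagner principle, Partition Principle, Vitali set}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory ZF+DC+BPI does not yield a Vitali set even after one adds the Kinna--Wagner principle, the Partition Principle for all power sets, and choice for families of any prescribed well-ordered size. In the model, every equivalence relation on the reals has real numbers as complete invariants; in particular, $|\mathbb{R}/\mathbb{Q}|=|\mathbb{R}|$. No large cardinals are used.
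\end{abstract}

\section{Introduction}

Two classical weakenings of the Axiom of Choice (AC) imply that every set can be linearly ordered. One is the Boolean Prime Ideal theorem (BPI). The other is the Kinna--Wagner principle \cite{kw}, which says that every set injects into the power set of an ordinal. Both hold in the model of Halpern and L\'evy \cite{hl}. That model fails the Axiom of Dependent Choices (DC), and it contains a Vitali set \cite{pp}.

The study of BPI together with DC goes back to Pincus \cite{pincus}. After partial results in \cite{kz}, Zapletal \cite{z} proved that ZF+DC+BPI is consistent with the nonexistence of Vitali sets. In his model, every family of nonempty sets has a multi-selector with countable values, and every set injects into the product of an ordinal with the Vitali quotient. The quotient is the very object from which one cannot select, so one may ask whether it can be replaced by the reals themselves. We show that it can, and that the cardinalities of power sets can at the same time behave much as they do in ZFC.

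\begin{theorem}
\label{main}
Let $\lambda$ be an infinite cardinal in a model of ZFC. Some c.c.c.\ extension has an inner model, containing the ground model, which satisfies ZF+DC+BPI, has no Vitali set, and satisfies the following.
\begin{enumerate}
\item Every set injects into $\cantor\times\theta$ for some ordinal $\theta$, in such a way that the range meets each set $\cantor\times\{\xi\}$ in a countable set.
\item Every surjective image of a power set injects into that power set, and the cardinalities of power sets are well-ordered.
\item Every family of at most $\lambda$ nonempty sets has a choice function.
\end{enumerate}
\end{theorem}

\noindent Item (1) implies the Kinna--Wagner principle. It also provides multi-selectors with countable values: in each set of a family, take the points with the least ordinal coordinate. Item (2) applied to $\power(\omega)$ shows that for every equivalence relation $E$ on $\mathbb{R}$ there is $f\colon\mathbb{R}\to\mathbb{R}$ such that $x\mathrel{E}y\iff f(x)=f(y)$. Thus the cosets of $\mathbb{Q}$ can be labeled by distinct reals, although one cannot choose a point from each.

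In the presence of (1), item (3) cannot hold for all $\lambda$ at once. Indeed, (1) makes every set a well-ordered union of countable sets, so choice for all well-ordered families would give AC. For the same reason, the first half of (2) cannot be extended from power sets to all sets. That extension is the Partition Principle, which by a theorem of Pincus implies choice for well-ordered families (see \cite[Proposition 3.17]{rs}). The Partition Principle was recently separated from AC in \cite{oa}. We do not decide whether, with (1) dropped, it is consistent with BPI and the nonexistence of Vitali sets.

The model is a submodel of an extension by a single real. To describe it, identify $\cantor$ with $\power(\omega)$, write $+$ for symmetric difference, and let $\Gamma$ be the group of finite subsets of $\omega$. A \emph{translate} always means a translate by an element of $\Gamma$. The relation $\Ez$ has the classes $x+\Gamma$, and as in \cite{z} a \emph{Vitali set} is a transversal for $\Ez$. This covers the classical notion too. The injection $x\mapsto\sum_{n\in x}10^{-(n+1)!}$ reduces $\Ez$ to congruence modulo $\mathbb{Q}$, so a transversal for $\mathbb{R}/\mathbb{Q}$ and an enumeration of $\mathbb{Q}$ single out a point in each $\Ez$-class.

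\begin{definition}
A \emph{block sequence} is a finite or infinite sequence of nonempty sets $d_k\in\Gamma$ with $\max d_k<\min d_{k+1}$. A \emph{cube} is a set
\[
q=x+\Bigl\{\bigcup_{k\in b}d_k\colon b\subseteq\omega\Bigr\},
\]
where $x\in\cantor$ and $\langle d_k\colon k\in\omega\rangle$ is a block sequence; the sets $d_k$ are the \emph{blocks} of $q$. Write $q\subseteq^*p$ if $q$ is covered by finitely many translates of $p$.
\end{definition}

\noindent Cubes are compact sets, and we reinterpret them, like all Borel sets, in generic extensions. For subsets of $\omega$, the symbol $\subseteq^*$ means inclusion modulo finite.

\begin{definition}
A \emph{tower} is a $\subseteq^*$-decreasing sequence $\langle p_\alpha\colon\alpha<\delta\rangle$ of cubes of limit length. Its \emph{associated poset} consists of the cubes $q$ such that $p_\alpha\subseteq^*q$ for some $\alpha$, ordered by inclusion.
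\end{definition}

\begin{definition}
\label{modeldef}
In a model $V$ of ZFC, let $\kappa$ be a regular uncountable cardinal, let $\langle p_\alpha\colon\alpha<\kappa\rangle$ be a tower whose associated poset $\PP$ is c.c.c., and let $\langle r_\alpha\colon\alpha<\kappa\rangle$ be a $\subseteq^*$-decreasing sequence of subsets of $\omega$. Let $c\in\cantor$ be the $\PP$-generic point and put $C=c+\Gamma$. Let $D_\alpha$ be the class of sets definable in $V[c]$ from $C$, $c\setminus r_\alpha$, and elements of $V$. The \emph{tower model} $M$ consists of the sets hereditarily in $D=\bigcup_{\alpha<\kappa}D_\alpha$.
\end{definition}

\noindent The model for Theorem~\ref{main} is a tower model, with the tower added by a preliminary c.c.c.\ iteration.

Several ingredients are borrowed. The proof of BPI by an ultrafilter limit over the tails of the generic point is that of \cite[Section 2]{z}, and cubes are conditions in the $\Ez$-forcing used there. Obtaining a c.c.c.\ poset of perfect sets by sealing antichains is Jensen's method \cite{jensen}; an $\Ez$-invariant version is due to Kanovei and Lyubetsky \cite{kl}. Proposition~\ref{nosplit} adapts the Galvin--Glazer proof of Hindman's theorem \cite{hs}. The step responsible for (1) and (2) is Proposition~\ref{canon}, a canonization result in the style of \cite{ksz} which leaves the cube free to move in any prescribed family of directions. Our notation follows \cite{jech}.

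\section{General theorems on tower models}

For a cube $q$, let $H(q)=q+q$ be the group of all unions of its blocks. Put $\Gamma(q)=H(q)\cap\Gamma$ and $H_n(q)=\{z\in H(q)\colon z\cap n=\emptyset\}$. A \emph{cell} of $q$ is a set $x+H_n(q)$ with $x\in q$. The cells are cubes, they form a countable clopen basis of $q$, and $q$ is a finite union of translates of any one of them. If $q$ is covered by finitely many closed sets, then one of these sets contains a cell of $q$.

\begin{proposition}
\label{cubes}
If $q\subseteq^*p$ are cubes, then some cell of $q$ lies in a translate of $p$. Moreover, $H_n(q)\subseteq H(p)$ for all large $n$, and $p\cap q$ is relatively open in $q$.
\end{proposition}

\begin{proof}
The first claim follows from the preceding remark. If $x+H_n(q)\subseteq p+\gamma$, then $H_n(q)\subseteq H(p)$. Hence $y+H_n(q)\subseteq p\cap q$ for every $y\in p\cap q$.
\end{proof}

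\begin{proposition}
\label{generic}
Let $\PP$ be associated with a tower $\langle p_\alpha\colon\alpha<\delta\rangle$.
\begin{enumerate}
\item If $I\subseteq\delta$ is cofinal, the translates of cells of the cubes $p_\beta$, $\beta\in I$, are dense in $\PP$.
\item For each $\alpha$, the conditions contained in a translate of $p_\alpha$ are dense.
\item The members of a generic filter $G$ have a unique common point $c$, and $G=\{q\in\PP\colon c\in q\}$. Every $x\in c+\Gamma$ is also a generic point, $V[x]=V[c]$, and $x\in p_\alpha+\Gamma$ for all $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
The poset is closed under translates and cells, so (1) follows from Proposition~\ref{cubes}. For (2), apply that proposition again to a translate of a cell of $p_\beta$ with $\beta\geq\alpha$. For (3), $G$ contains compact sets of arbitrarily small diameter, which gives $c$. For a fixed $q\in\PP$, every condition is either contained in $q$ or has a cell disjoint from $q$. So $q\in G$ if and only if $c\in q$. The rest follows from (2) and the fact that translations are automorphisms of $\PP$.
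\end{proof}

For the rest of this section we use the notation of Definition~\ref{modeldef}. For a $\PP$-name $\tau$ and $x\in C$, let $\tau/x$ be the value of $\tau$ under the generic filter determined by $x$. By c.c.c., the models $V$ and $V[c]$ have the same cardinals and cofinalities.

The classes $D_\alpha$ increase with $\alpha$, because for $\beta<\alpha$ the sets $c\setminus r_\beta$ and $(c\setminus r_\alpha)\setminus r_\beta$ differ finitely. They do not change if $c$ is replaced by another point of $C$. As usual for ordinal definability, they are therefore uniformly definable in $V[c]$ from $C$ and a parameter in $V$. We will use three consequences.
\begin{itemize}
\item A set definable from finitely many elements of $D$ is in $D$. If it is a subset of $M$, then it is in $M$.
\item Every subset of $D$ of size less than $\kappa$ in $V[c]$ is contained in some $D_\alpha$.
\item For every set $Y$ and every $\alpha$, there is a well-ordering in $D_\alpha$ whose field contains $Y\cap D_\alpha$. To get it, order sets by their least definitions, using a ground model well-ordering of a large enough set of parameters.
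\end{itemize}

\begin{proposition}
\label{zf}
The tower model contains $V$ and satisfies ZF+DC and choice for families indexed by ordinals less than $\kappa$. A set in $M$ which is countable in $V[c]$ is countable in $M$.
\end{proposition}

\begin{proof}
The class $M$ is transitive, contains $V$, and is closed under the G\"odel operations. Its rank initial segments are definable from $C$ and elements of $V$, so they belong to $M$. Thus $M$ satisfies ZF by \cite[Theorem 13.9]{jech}.

Given a sequence in $M$ of fewer than $\kappa$ nonempty sets, find $\alpha$ such that $D_\alpha$ contains the sequence and meets each of its terms. Choosing least elements under a well-ordering in $D_\alpha$ gives a choice function in $M$.

For DC, let $R\in M$ be a relation on a nonempty set $X\in M$ under which every point has a successor. There is an infinite $R$-path in $V[c]$. Take $\alpha$ such that $D_\alpha$ contains $X$, $R$, and every point of this path. Let $Y$ be the set of points which, in $V[c]$, start an infinite $R$-path through $X\cap D_\alpha$. Then $Y\in D_\alpha$ is nonempty, and each point of $Y$ has a successor in $Y$. Choosing least successors gives a path in $M$.

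Finally, if $X\in M$ is countable in $V[c]$, then $X\subseteq D_\alpha$ for some $\alpha$. So $X$ has a well-ordering in $M$. Its order type is countable in $V[c]$, and hence in $V$.
\end{proof}

\noindent The next proposition is Zapletal's argument in the present setting.

\begin{proposition}
\label{bpi}
If a nonprincipal ultrafilter on $\omega$ in $V$ generates an ultrafilter $U$ in $V[c]$, then $M$ satisfies BPI.
\end{proposition}

\begin{proof}
Let $B\in M$ be a nontrivial Boolean algebra. Fix in $V$ a well-ordering of a sufficiently large set of $\PP$-names. For $y\in C$, let $F_y=\tau/y$, where $\tau$ is the first name such that $\tau/y$ is an ultrafilter on $B$. Such a name exists because $V[y]=V[c]$ satisfies AC. For $x\in C$, the set
\[
F=\bigl\{b\in B\colon\{n\in\omega\colon b\in F_{x\setminus n}\}\in U\bigr\}
\]
is an ultrafilter on $B$. If $x,x'\in C$, then $x\setminus n=x'\setminus n$ for all large $n$, so $F$ does not depend on $x$. It is therefore definable from $B$, $C$, and elements of $V$, and it belongs to $M$.
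\end{proof}

\noindent Items (1) and (2) of Theorem~\ref{main} follow from a property of the tower which mentions only Borel sets.

\begin{definition}
A Borel equivalence relation $E\subseteq\Ez$ on $\cantor$ is \emph{canonical on} a cube $q$ if there is a continuous map $\varphi\colon q\to\cantor$ such that
\[
x\mathrel{E}y\iff\varphi(x)=\varphi(y)
\]
for all $\Ez$-related $x,y\in q$. The tower \emph{canonizes} if for every such $E$ there is $\alpha$ such that $E$ is canonical on every translate of $p_\alpha$.
\end{definition}

\noindent The stated property of $\varphi$ is $\mathbf{\Pi}^1_1$, so it persists to generic extensions.

\begin{proposition}
\label{inject}
If the tower canonizes, then $M$ satisfies Theorem~\ref{main}(1).
\end{proposition}

\begin{proof}
Work first in $V$, and let $\tau$ be a $\PP$-name. For $\gamma\in\Gamma$, take an antichain which is maximal among the conditions forcing $\tau/\dot c=\tau/(\dot c+\gamma)$, and let $B_\gamma$ be its union. By c.c.c., this is an $F_\sigma$ set. Let $R$ be the Borel relation which connects $x$ to $x+\gamma$ when $x\in B_\gamma$. Let $E_\tau$ agree with $R$ on those $\Ez$-classes where $R$ is an equivalence relation, and with equality on the others. Then $E_\tau\subseteq\Ez$ is a Borel equivalence relation. Since all points of $C$ are generic, in $V[c]$ we have
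\[
x\mathrel{E_\tau}y\iff\tau/x=\tau/y\qquad\text{for }x,y\in C.
\]

Now let $X\in M$. Take a set $\mathcal N\in V$ of names such that $X\subseteq\{\tau/c\colon\tau\in\mathcal N\}$. In $V$, enumerate as $\langle\tau_\xi,q_\xi,\varphi_\xi\colon\xi<\theta\rangle$ all triples in which $\tau_\xi\in\mathcal N$ and $\varphi_\xi$ witnesses that $E_{\tau_\xi}$ is canonical on the cube $q_\xi$. In $V[c]$, put
\[
X_\xi=\{\tau_\xi/x\colon x\in C\cap q_\xi\}.
\]
These countable sets cover $X$, because the tower canonizes and $c$ lies in a translate of every $p_\alpha$. For $x,y\in C\cap q_\xi$, the equality $\tau_\xi/x=\tau_\xi/y$ is equivalent to $\varphi_\xi(x)=\varphi_\xi(y)$. Hence $j_\xi(\tau_\xi/x)=\varphi_\xi(x)$ is a well-defined injection of $X_\xi$ into $\cantor$.

For $m\in X$ let $j(m)=\langle j_\xi(m),\xi\rangle$, where $\xi$ is least with $m\in X_\xi$. This injection is definable from $X$, $C$, and elements of $V$. Each real $j_\xi(m)$ is definable from these parameters and $m$, so it belongs to $M$. Thus $j\in M$. The sections of its range are countable in $M$ by Proposition~\ref{zf}.
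\end{proof}

\begin{proposition}
\label{powersets}
If the tower canonizes, then $M$ satisfies Theorem~\ref{main}(2).
\end{proposition}

\begin{proof}
Finite power sets pose no problem. Let $X\in M$ be infinite, let $\nu$ be its cardinality in $V[c]$, and let $\mu=(2^\nu)^V$. Since $\PP$ is c.c.c.\ and has size at most the continuum, counting names gives $\mu=(2^\nu)^{V[c]}$. Note also that a set of ordinals in $M$ has the same cardinality in $M$ as in $V[c]$, since its order type does.

In $M$, the set $X$ maps onto $\nu$. If $\nu=\omega$, this follows from Proposition~\ref{zf}. Otherwise, the injection of Proposition~\ref{inject} uses exactly $\nu$ ordinals. Since $\power(\nu)^V$ is a subset of $\power(\nu)^M$ of size $\mu$, in $M$ we obtain
\[
|\cantor\times\mu|\leq|\power(\omega)\times\power(\nu)|=|\power(\nu)|\leq|\power(X)|.
\]
Let $Z$ be a surjective image of $\power(X)$ in $M$. It has size at most $\mu$ in $V[c]$, so the injection of Proposition~\ref{inject} for $Z$ uses at most $\mu$ ordinals. Therefore $|Z|\leq|\cantor\times\mu|\leq|\power(X)|$ in $M$.

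The case $Z=\power(X)$ gives $|\power(X)|=|\cantor\times\mu|$. As $|\cantor\times\mu|$ is nondecreasing in the ordinal $\mu$, these cardinalities are well-ordered.
\end{proof}

\noindent It remains to isolate the property which excludes Vitali sets.

\begin{definition}
A cube is \emph{rich in} a set $s\subseteq\omega$ if infinitely many of its blocks are subsets of $s$.
\end{definition}

\noindent By Proposition~\ref{cubes}, if $q\subseteq^*p$ and $q$ is rich in $s$, then so is $p$.

\begin{proposition}
\label{vitali}
If every condition in $\PP$ is rich in every set $r_\beta\setminus r_{\beta+1}$, then $M$ contains no Vitali set.
\end{proposition}

\begin{proof}
Suppose that $Z\in M$ is a Vitali set, and fix a definition of $Z$ from $C$, $c\setminus r_\beta$, and some $v\in V$. The real $c\setminus r_{\beta+1}$ is in $M$, so $Z$ meets its class in exactly one point $(c\setminus r_{\beta+1})+\gamma$. Some condition $q$ containing $c$ forces that the set so defined from $\dot c+\Gamma$, $\dot c\setminus r_\beta$, and $v$ meets the class of $\dot c\setminus r_{\beta+1}$ exactly in $(\dot c\setminus r_{\beta+1})+\gamma$.

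Take a block $d\subseteq r_\beta\setminus r_{\beta+1}$ of $q$. The point $c'=c+d$ is generic and belongs to $q$. Moreover, $V[c']=V[c]$, $c'+\Gamma=C$, and $c'\setminus r_\beta=c\setminus r_\beta$. So the definition yields the same set $Z$ for $c'$. It follows that $Z$ also contains $(c\setminus r_{\beta+1})+d+\gamma$, a second point of the same class. This is a contradiction.
\end{proof}

\section{General theorems on rich cubes}

In this section we show how to thin out a cube without losing richness. Fix a nonempty family $\cS\subseteq\power(\omega)$ of any size, and call a cube \emph{rich} if it is rich in every $s\in\cS$. A \emph{Cohen extension} means a generic extension by a countable poset, or by a finite iteration of such posets. The family $\cS$ is kept fixed when we pass to an extension. The facts about Borel sets and functions which we carry to extensions are all $\mathbf{\Pi}^1_1$ in suitable codes, and so absolute.

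All the proofs use one fusion scheme. Given a rich cube $p$, fix $x_p\in p$ and let $p^\circ=x_p+\Gamma(p)$. This is a countable dense subset of $p$. Write $\Gamma_n=\Gamma\cap H_n(p)$.

\begin{definition}
An \emph{approximation of length $k$} is a pair $(F,n)$, where $F\subseteq p^\circ$ is a coset of the group generated by a block sequence of $k$ elements of $\Gamma(p)$, all contained in $n$. A \emph{step} from $(F,n)$ is a triple $(e,d,n')$ such that $e,d\in\Gamma_n$, $d\neq\emptyset$, and $e\cup d\subseteq n'$. It leads to the approximation $(F',n')$, where $F'=F+\{e,e+d\}$.
\end{definition}

\noindent An infinite sequence of steps $(e_k,d_k,n_{k+1})$ starting from $(\{x_p\},0)$ produces approximations $(F_k,n_k)$. Its \emph{limit} is the cube $q\subseteq p$ with blocks $d_k$ which contains $x_p+\bigcup_ke_k$. For $x\in q$, let $x^k$ be the unique point of $F_k$ which agrees with $x$ below $n_k$. Then
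\[
x^{k+1}\in x^k+\{e_k,e_k+d_k\}\qquad\text{and}\qquad x+x^k\in H_{n_k}(p).
\]

\begin{proposition}
\label{fusion}
Suppose that certain steps from each approximation are declared good, and that for every approximation and every $s\in\cS$ there is a good step with $d\subseteq s$. Then in a Cohen extension there is an infinite sequence of good steps whose limit is rich.
\end{proposition}

\begin{proof}
Force with the countable set of finite sequences of good steps, ordered by extension. By genericity, for each $s\in\cS$ there are infinitely many $k$ with $d_k\subseteq s$.
\end{proof}

\begin{proposition}
\label{continuity}
Let $p$ be a rich cube and let $f_i\colon\cantor\to\cantor$, $i\in\omega$, be Borel functions. In a Cohen extension there is a rich cube $q\subseteq p$ on which every $f_i$ is continuous.
\end{proposition}

\begin{proof}
Choose relatively open dense sets $O_k\subseteq p$ such that every $f_i$ has continuous restriction to $\bigcap_kO_k$. Call a step from an approximation of length $k$ good if $F'+H_{n'}(p)\subseteq O_k$.

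Given $(F,n)$ and $s$, choose a nonempty $d\in\Gamma_n$ contained in $s$. The set of $z\in H_n(p)$ such that $F+\{z,z+d\}\subseteq O_k$ is a finite intersection of open dense subsets of $H_n(p)$. It therefore contains some $e\in\Gamma_n$, and $(e,d,n')$ is good for large $n'$. The limit given by Proposition~\ref{fusion} is contained in $\bigcap_kO_k$.
\end{proof}

\begin{proposition}
\label{canon}
Let $p$ be a rich cube and let $E_i\subseteq\Ez$, $i\in\omega$, be Borel equivalence relations. In a Cohen extension there is a rich cube $q\subseteq p$ on which every $E_i$ is canonical.
\end{proposition}

\begin{proof}
By Proposition~\ref{continuity}, we may assume that $\{x\in p\colon x\mathrel{E_i}(x+\gamma)\}$ is clopen in $p$ for all $i\in\omega$ and $\gamma\in\Gamma$. Say that $\ell$ is a \emph{$k$-modulus} for a finite set $F\subseteq p^\circ$ if
\[
(t+z)\mathrel{E_i}(t'+z)\iff t\mathrel{E_i}t'
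\]
for all $i\leq k$, $t,t'\in F$, and $z\in H_\ell(p)$. By clopenness, every large enough $\ell$ is a $k$-modulus for $F$.

Call a step $(e,d,n')$ from an approximation $(F,n)$ of length $k$ good if
\begin{enumerate}
\item[(a)] $n'$ is a $k$-modulus for $F'$;
\item[(b)] whenever $i\leq k$, $t,t'\in F$, and some point of $t+\{e,e+d\}$ is $E_i$-related to some point of $t'+\{e,e+d\}$, then $t\mathrel{E_i}t'$.
\end{enumerate}

To find a good step for $s\in\cS$, take a $k$-modulus $\ell\geq n$ for $F$. Infinitely many elements of $\Gamma_\ell$ are subsets of $s$. By Ramsey's theorem there are three distinct ones, $a_0,a_1,a_2$, such that for all $i\leq k$ and $t,t'\in F$ the truth value of
\[
(t+a_j)\mathrel{E_i}(t'+a_{j'})
\]
is the same for all $j<j'\leq2$. Put $e=a_0$ and $d=a_0+a_1$. Then $\emptyset\neq d\subseteq s$ and $\{e,e+d\}=\{a_0,a_1\}$.

We verify (b). If $(t+a_j)\mathrel{E_i}(t'+a_j)$ for some $j$, then $t\mathrel{E_i}t'$ by the choice of $\ell$. Up to exchanging $t$ and $t'$, the remaining case is $(t+a_0)\mathrel{E_i}(t'+a_1)$. Homogeneity then gives
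\[
(t+a_1)\mathrel{E_i}(t'+a_2)\mathrel{E_i}(t+a_0)\mathrel{E_i}(t'+a_1),
\]
which returns us to the first case. Condition (a) holds once $n'$ is large enough.

Let $q$ be a rich limit of good steps, and fix $i$. For $x\in q$ put
\[
\varphi(x)=\langle F_k\cap[x^k]_{E_i}\colon k\geq i\rangle.
\]
This is a continuous map into a product of finite sets, which we embed in $\cantor$. Suppose that $x,y\in q$ are $\Ez$-related. For all large $k$ we have $x+y\subseteq n_k$, so $x+y=x^k+y^k$, and so $x+x^k=y+y^k\in H_{n_k}(p)$. By (a),
\[
x\mathrel{E_i}y\iff x^k\mathrel{E_i}y^k\qquad\text{for all large }k.
\]
By (b), $x^{k+1}\mathrel{E_i}y^{k+1}$ implies $x^k\mathrel{E_i}y^k$ whenever $k\geq i$. Hence $x\mathrel{E_i}y$ holds exactly when $x^k\mathrel{E_i}y^k$ for all $k\geq i$, that is, when $\varphi(x)=\varphi(y)$.
\end{proof}

\noindent The last proposition of this section will provide the ultrafilter for Proposition~\ref{bpi}. It uses the Ellis--Numakura lemma \cite{hs}: every nonempty compact Hausdorff semigroup in which the maps $v\mapsto v+w$ are continuous contains an idempotent.

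\begin{proposition}
\label{nosplit}
Let $p$ be a rich cube, let $u\subseteq\omega$ be infinite, and let $f_i\colon\cantor\to\cantor$, $i\in\omega$, be Borel functions. In a Cohen extension there are a rich cube $q\subseteq p$ and an infinite set $u'\subseteq u$ such that, for all $i$ and all $x\in q$, the binary sequence $f_i(x)$ is eventually constant on $u'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{continuity}, assume that each $f_i$ is continuous on $p$. Shrink $u$ so that $g_i(t)=\lim_{m\in u}f_i(t)(m)$ exists for all $i$ and all $t$ in the countable set $p^\circ$.

Call a set $A\subseteq\Gamma(p)$ \emph{sparse} if there is $s\in\cS$ such that no two distinct elements of $A$ have their sum contained in $s$. We claim that no $\Gamma_n$ is covered by finitely many sparse sets $A_1,\dots,A_l$. Let $s_1,\dots,s_l$ be the witnesses. By richness there is a finite subgroup $L\subseteq\Gamma_n$ such that each subgroup $L_j=\{d\in L\colon d\subseteq s_j\}$ has more than $l$ elements. The set $A_j$ meets each coset of $L_j$ at most once, so $|A_j\cap L|<|L|/l$. This proves the claim.

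Let $K$ be the set of ultrafilters on $\Gamma(p)$ which contain every $\Gamma_n$ and no sparse set. It is closed, and by the claim it is nonempty. It is a semigroup under the usual operation
\[
A\in v+w\iff\{e\colon e+A\in w\}\in v,
\]
because each $\Gamma_n$ is a group and sparseness is invariant under translation in $\Gamma(p)$. Let $v\in K$ be an idempotent. For $t\in p^\circ$ put $h_i(t)=\lim_{e\to v}g_i(t+e)$. Since $v+v=v$, we also have $\lim_{e\to v}h_i(t+e)=h_i(t)$.

Call a step $(e,d,n')$ from an approximation $(F,n)$ of length $k$ good if there is $m\in u\cap[n,n')$ such that for all $i\leq k$, $t\in F$, and $t'\in t+\{e,e+d\}$,
\[
h_i(t')=h_i(t)\qquad\text{and}\qquad f_i(x)(m)=h_i(t)\text{ for all }x\in t'+H_{n'}(p).
\]
To find a good step for $s\in\cS$, note that the set
\[
\{e\in\Gamma_n\colon g_i(t+e)=h_i(t+e)=h_i(t)\text{ for all }i\leq k\text{ and }t\in F\}
\]
belongs to $v$. It is not sparse, so it has elements $e$ and $e+d$ with $\emptyset\neq d\subseteq s$. Choose $m\in u\setminus n$ so large that $f_i(t')(m)=g_i(t')$ for all $i\leq k$ and $t'\in F'$. By continuity, $(e,d,n')$ is good for large $n'$.

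Let $q$ be a rich limit of good steps, with witnesses $m_k$, and let $u'=\{m_k\colon k\in\omega\}$. For $x\in q$ and $k\geq i$ we have $f_i(x)(m_k)=h_i(x^k)=h_i(x^i)$, which does not depend on $k$.
\end{proof}

\section{Completion of the proof}

Let $V_0$ be a model of ZFC, let $\lambda$ be an infinite cardinal, and put $\kappa=(\lambda^{\aleph_0})^+$. Then $\kappa$ is regular and $\kappa^{\aleph_0}=\kappa$. We build a finite support iteration of c.c.c.\ posets of length $\kappa$. In this section $V_\alpha$ denotes the model after the first $\alpha$ stages. Stage $\alpha$ produces a cube $p_\alpha$ and infinite sets $r_\alpha,u_\alpha\subseteq\omega$ in $V_{\alpha+1}$ such that
\begin{enumerate}
\item[(i)] $p_\alpha\subseteq^*p_\beta$, $r_\alpha\subseteq^*r_\beta$, and $u_\alpha\subseteq^*u_\beta$ for all $\beta<\alpha$;
\item[(ii)] $p_\alpha$ is rich in $r_\alpha$, and in $r_\beta\setminus r_{\beta+1}$ for all $\beta<\alpha$.
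\end{enumerate}
Every iterand will have size at most $\kappa$. Standard bookkeeping therefore lets us assign to each successor stage $\alpha$ a Borel function $f\colon\cantor\to\cantor$ and a Borel equivalence relation $E\subseteq\Ez$, both coded in $V_\alpha$, so that every such pair coded in $V_\kappa$ is assigned to some stage.

Start with $p_0=\cantor$ and $r_0=u_0=\omega$.

At a successor stage $\alpha=\beta+1$, divide the blocks of $p_\beta$ contained in $r_\beta$ into two infinite families, and let $r_\alpha$ be the union of one of them. Let $\cS$ consist of $r_\alpha$ and the sets $r_\xi\setminus r_{\xi+1}$ for $\xi<\alpha$. The cube $p_\beta$ is rich in all of these sets. Let $(f,E)$ be the assigned pair. Apply Proposition~\ref{nosplit} to the functions $x\mapsto f(x+\gamma)$, $\gamma\in\Gamma$. Then apply Proposition~\ref{canon} to the relations $\{(x,y)\colon(x+\gamma)\mathrel{E}(y+\gamma)\}$, $\gamma\in\Gamma$. In a Cohen extension $V_{\alpha+1}$ we obtain $p_\alpha\subseteq p_\beta$ and $u_\alpha\subseteq u_\beta$ which satisfy (i), (ii), and
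\begin{enumerate}
\item[(iii)] $f(x)$ is eventually constant on $u_\alpha$ for every $x\in p_\alpha+\Gamma$;
\item[(iv)] $E$ is canonical on every translate of $p_\alpha$.
\end{enumerate}

For a limit ordinal $\delta\leq\kappa$, let $\PP_\delta\in V_\delta$ be the poset associated with $\langle p_\alpha\colon\alpha<\delta\rangle$. By (i) and (ii), each of its conditions is rich in $r_\beta\setminus r_{\beta+1}$ for all $\beta<\delta$. If $\delta<\kappa$, the next cube is added by the following poset.

\begin{definition}
The poset $\QQ_\delta$ consists of pairs $(\sigma,q)$, where $\sigma$ is a finite block sequence and $q\in\PP_\delta$. Put $(\sigma',q')\leq(\sigma,q)$ if $q'\subseteq q$ and $\sigma'$ end-extends $\sigma$ by elements of $\Gamma(q)$.
\end{definition}

\noindent A generic filter determines an infinite block sequence $\langle d_k\colon k\in\omega\rangle$ and a point common to all its second coordinates. Let $p_\delta$ be the cube through this point with blocks $d_k$. Writing $L_\sigma$ for the finite group generated by $\sigma$, we see that $(\sigma,q)$ forces $p_\delta\subseteq q+L_\sigma$.

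\begin{proposition}
\label{seal}
For every $\beta<\delta$, the cube $p_\delta$ satisfies $p_\delta\subseteq^*p_\beta$ and is rich in $r_\beta\setminus r_{\beta+1}$. If $A\in V_\delta$ is predense in $\PP_\delta$, then each translate of $p_\delta$ is covered by finitely many members of $A$.
\end{proposition}

\begin{proof}
These are density arguments. Let $(\sigma,q)$ be a condition. By Proposition~\ref{generic}(2), we can shrink $q$ into a translate of $p_\beta$. Since $q$ is rich in $r_\beta\setminus r_{\beta+1}$, we can append to $\sigma$ a block of $q$ contained in that set. Finally, let $\gamma\in\Gamma$. Shrinking $q$ once for each $e\in L_\sigma$, we can arrange that every cube $q+e+\gamma$ is contained in a member of $A$. The resulting condition forces that these members cover $p_\delta+\gamma$.
\end{proof}

The sets $\{k\colon d_k\subseteq r_\beta\}$, $\beta<\delta$, are infinite and $\subseteq^*$-decreasing, and so are the sets $u_\beta$. After $\QQ_\delta$, force with the usual $\sigma$-centered posets which add infinite pseudo-intersections $b$ and $u_\delta$ of these two sequences. Put $r_\delta=\bigcup_{k\in b}d_k$. Then (i) and (ii) hold at $\delta$, and the description of the iteration is complete. We still have to verify the chain condition.

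\begin{proposition}
\label{ccc}
For every limit $\delta\leq\kappa$, the poset $\PP_\delta$ is c.c.c.\ in $V_\delta$. For $\delta<\kappa$, so is $\QQ_\delta$.
\end{proposition}

\begin{proof}
Two conditions of $\QQ_\delta$ with equal first coordinates and compatible second coordinates are compatible, so the second claim follows from the first. We prove the first by induction on $\delta$. By the induction hypothesis, the iteration up to $\delta$ is c.c.c. For each $\beta$, fix in $V_{\beta+1}$ an enumeration $\langle q_{\beta,j}\colon j\in\omega\rangle$ of the translates of cells of $p_\beta$. If $\delta$ has countable cofinality, then $\PP_\delta$ has a countable dense subset by Proposition~\ref{generic}(1).

Suppose that $\delta$ has uncountable cofinality. It is enough to show that every maximal antichain consisting of cubes $q_{\beta,j}$ is countable. Let $\dot J\in V_0$ be a name for the set $J\subseteq\delta\times\omega$ of indices of such an antichain. In $V_0$, take a countable elementary submodel $N$ of a large structure, containing $\delta$, the iteration up to $\delta$, the names for the enumerations, and $\dot J$. Let $\alpha=\sup(N\cap\delta)$. This is a limit ordinal below $\delta$. Put
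\[
A=\{q_{\beta,j}\colon(\beta,j)\in J\cap N\}.
\]

First, $A\in V_\alpha$. For each $(\beta,j)\in N\cap(\delta\times\omega)$, the model $N$ contains a maximal antichain of the iteration deciding whether $(\beta,j)\in\dot J$. This antichain is countable, so it is a subset of $N$, and the finite supports of its members are contained in $\alpha$.

Second, $A$ is predense in $\PP_\alpha$. Let $(\beta,j)\in N\cap(\delta\times\omega)$. In $N$ there is a name for an index $(\beta',j')\in J$ such that $q_{\beta,j}\cap q_{\beta',j'}\neq\emptyset$. By c.c.c.\ this name has countably many possible values, and they all lie in $N$. So $q_{\beta',j'}\in A$. The two cubes are comparable under $\subseteq^*$, so by Proposition~\ref{cubes} their intersection contains a cell of one of them. Thus they are compatible in $\PP_\alpha$. By Proposition~\ref{generic}(1), the cubes $q_{\beta,j}$ with $\beta\in N\cap\delta$ are dense in $\PP_\alpha$, and predensity follows.

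By Proposition~\ref{seal} at stage $\alpha$, each translate of $p_\alpha$ is covered by finitely many members of $A$. Every condition of $\PP_\delta$ has an extension inside such a translate, and some cell of that extension lies in a member of $A$. So the countable set $A$ is predense in $\PP_\delta$, and it is the whole antichain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V=V_\kappa$ and $\PP=\PP_\kappa$. By Proposition~\ref{ccc}, the requirements of Definition~\ref{modeldef} are met. Let $c$ be $\PP$-generic over $V$, and let $M$ be the tower model. Then $V_0\subseteq M\subseteq V[c]$, and $V[c]$ is a c.c.c.\ extension of $V_0$.

Since $\lambda<\kappa$, Proposition~\ref{zf} gives ZF+DC and item (3). By (iv) and the bookkeeping, the tower canonizes, so Propositions~\ref{inject} and~\ref{powersets} give items (1) and (2). Every condition of $\PP$ is rich in every set $r_\beta\setminus r_{\beta+1}$, so by Proposition~\ref{vitali} there is no Vitali set in $M$.

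Finally, let $z\in V[c]$ be a subset of $\omega$, with a name $\dot z$. For each $m$, take an antichain maximal among the conditions forcing $m\in\dot z$, and let $B_m$ be its union. By c.c.c., the function $f(x)=\{m\colon x\in B_m\}$ is Borel and coded in $V$, and $f(c)=z$. Let $\alpha$ be a stage to which $f$ was assigned. Since $c\in p_\alpha+\Gamma$ and (iii) is a $\mathbf{\Pi}^1_1$ statement, either $u_\alpha\subseteq^*z$ or $u_\alpha\subseteq^*\omega\setminus z$. Hence the sets $u_\alpha$ and the cofinite sets generate an ultrafilter both in $V$ and in $V[c]$. By Proposition~\ref{bpi}, $M$ satisfies BPI.
\end{proof}

\begin{thebibliography}{99}

\bibitem{hl} J.~D. Halpern and A.~L\'evy, The Boolean prime ideal theorem does not imply the axiom of choice, in \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{hs} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, de Gruyter, 1998.

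\bibitem{jech} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{jensen} R.~Jensen, Definable sets of minimal degree, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 122--128.

\bibitem{kl} V.~Kanovei and V.~Lyubetsky, A definable $E_0$ class containing no definable elements, \emph{Arch. Math. Logic} 54 (2015), 711--723.

\bibitem{ksz} V.~Kanovei, M.~Sabok and J.~Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{kw} W.~Kinna and K.~Wagner, \"Uber eine Abschw\"achung des Auswahlpostulates, \emph{Fund. Math.} 42 (1955), 75--82.

\bibitem{kz} J.~Kowalczyk and J.~Zapletal, More on the Boolean Prime Ideal Theorem, arXiv:2607.16747, 2026.

\bibitem{oa} OpenAI, The Partition Principle does not imply Choice, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{pincus} D.~Pincus, Adding dependent choice to the prime ideal theorem, in \emph{Logic Colloquium 76}, North-Holland, 1977, 547--565.

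\bibitem{pp} D.~Pincus and K.~Prikry, Luzin sets and well ordering the continuum, \emph{Proc. Amer. Math. Soc.} 49 (1975), 429--435.

\bibitem{rs} C.~Ryan-Smith, Local reflections of choice, \emph{Acta Math. Hungar.}, 2025.

\bibitem{z} J.~Zapletal, The Boolean prime ideal theorem and Vitali sets, arXiv:2609.17087, 2026.

\end{thebibliography}

\end{document}
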